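\documentclass{amsart}
\usepackage{amssymb,amsfonts,hyperref}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\te}{{\theta}}
\newcommand{\Om}{{\Omega}}
\newcommand{\om}{{\omega}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\del}{{\delta}}
\newcommand{\gam}{{\gamma}}
\newcommand{\sig}{{\sigma}}
\newcommand{\ka}{{\kappa}}
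\newcommand{\la}{{\lambda}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbI}{{\mathbb I}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bh}{{\mathbf h}}

\begin{document}
\title[Skew products with ergodic base maps]{Local limit and renewal theorems for skew products with arbitrary ergodic base maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Birkhoff sums of a skew product $T(\om,x)=(\te\om,T_\om x)$ with expanding fiber maps, assuming only that $\te$ is ergodic and that the observable is not cohomologous to a function of $\om$. No fiberwise centering, periodic point or mixing of $\te$ is required. For integrable, fiberwise H\"older observables with positive mean we prove that the renewal theorem holds whenever the renewal measure is locally finite, also when the expansion is not uniform. In the uniform case we find necessary and sufficient conditions for the annealed local limit theorem. For aperiodic observables both theorems follow when the driving process has summable strong mixing coefficients.
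\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
For a single expanding map, the local limit theorem (LLT) and the renewal theorem follow from the spectral theory of the transfer operator, and the only obstruction to them is arithmetic (see \cite{GH}, \cite{HH}). We consider these theorems for a skew product $T(\om,x)=(\te\om,T_\om x)$ with expanding fiber maps, in the annealed setting where $\om$ is averaged as well. When the maps $T_{\te^j\om}$ are independent, the spectral method applies to the averaged transfer operator \cite{ANV}. For a general base map there is no such operator.

The closest earlier work is that of Hafouta \cite{H1}, who obtained both theorems for uniformly expanding fibers under three further hypotheses. The fiberwise mean of the observable must not depend on $\om$. The base must have a periodic orbit at which the Fourier operators are continuous and aperiodic. Finally, the fiberwise variance and the number of visits near that orbit must grow linearly outside sets of measure $O(n^{-\beta})$, with $\beta>\frac12$ for the LLT and $\beta>1$ for the renewal theorem. In \cite{H2} the centering and the periodic orbit were removed from the central limit theorem (CLT), for stretched exponentially mixing bases, but the two local theorems were not treated. Quenched LLTs are known in great generality (see \cite{HK}, \cite{DFGV}, \cite{DH2}, and \cite{DS}, \cite{HPW} for Markov chains), but they cannot simply be integrated. Ben Ovadia and Hafouta \cite{BH} recently obtained quenched and annealed LLTs from bounds on annealed characteristic functions, which they verify spectrally over independent, Markov or hyperbolic bases.

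We remove all three hypotheses of \cite{H1}. Theorem \ref{LLT} characterizes the annealed LLT over every ergodic base. It holds if and only if the annealed characteristic functions tend to zero (no rate is needed) and the LLT holds for a mixture of normal laws determined by the first two fiberwise moments. Theorem \ref{Ren} shows that the renewal theorem needs no assumption on the base, beyond local finiteness of the renewal measure. It allows non-uniform expansion, and requires only a first moment, as in Blackwell's theorem. It also gives a quenched renewal theorem, which was missing in \cite{H1}. Theorem \ref{Mix} verifies the conditions for strongly mixing bases, and Section \ref{sec6} shows that several of the hypotheses are sharp. Throughout we exclude observables cohomologous to a function of $\om$, for which both questions concern the base alone.

Several of our tools have known antecedents. Versions of the dichotomy in Proposition \ref{Dich} and of the quenched expansion in Lemma \ref{QLLT} appear in \cite{DFGV} and \cite{DH2}, and estimates like Proposition \ref{Press} are due to Dolgopyat and Hafouta \cite{DH1}. We prove them here since our assumptions differ. Lemma \ref{Transport} is a form of an inequality of Kaplan \cite{Kap} (see also \cite{Ber}), and Lemma \ref{Inv} is a fiberwise analogue of exactness of group extensions \cite{AD}. Renewal theorems for weakly dependent stationary sequences go back to Berbee \cite{Ber} and Lalley \cite{Lal}. Two ideas drive the main proofs. For the LLT, the error in the fiberwise normal approximation is summable over the dyadic scales of the variance, so atypical $\om$'s affect the sums and the normal mixture comparably. For the renewal theorem, the fibers make the renewal function asymptotically invariant under some translation, after which the ergodic theorem alone identifies the limit.

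\section{Preliminaries and main results}\label{sec2}
Let $\te$ be an invertible ergodic measure preserving map of a complete probability space $(\Om,\cF,P)$, and write $\bbE$ for integration with respect to $P$. Let $(\cX,d)$ be a compact metric space with Borel $\sig$-algebra $\cB$, and let $T_\om:\cX\to\cX$ be continuous surjections such that $T(\om,x)=(\te\om,T_\om x)$ is a measurable map of $\cE=\Om\times\cX$. Put $T^n_\om=T_{\te^{n-1}\om}\circ\dots\circ T_\om$, and $f_\om=f(\om,\cdot)$ for functions $f$ on $\cE$. Fix $\xi>0$ and $\eta\in(0,1]$. Let $\cH$ be the space of functions on $\cX$ with finite norm $\|g\|=\|g\|_\infty+v(g)$, where
\[
v(g)=\sup\{|g(x)-g(x')|\,d(x,x')^{-\eta}:\,0<d(x,x')<\xi\}.
\]

\begin{assumption}[Covering and pairing]\label{A1}
There are random variables $n_\om\in\mathbb N$ and $\varrho_\om\in(0,1)$ such that, $P$-a.s., $T_\om^{n_\om}$ maps every ball of radius $\xi$ onto $\cX$, and whenever $d(x,x')<\xi$ the sets $T_\om^{-1}x$ and $T_\om^{-1}x'$ are finite and admit enumerations $(y_i)$ and $(y_i')$ of equal length with $d(y_i,y_i')\le\varrho_\om d(x,x')$.
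\end{assumption}

Given measurable $p:\cE\to(0,1]$ and $u:\cE\to\bbR$, set $S_n=\sum_{j=0}^{n-1}u\circ T^j$ and
\[
\cA_z^\om g(x)=\sum_{y\in T_\om^{-1}x}p_\om(y)e^{zu_\om(y)}g(y),\qquad
\cA_z^{\om,n}=\cA_z^{\te^{n-1}\om}\circ\dots\circ\cA_z^\om .
\]
We omit the subscript when $z=0$.

\begin{assumption}\label{A2}
The operators $\cA^\om$ preserve joint measurability in $(\om,x)$, and $P$-a.s. $\cA^\om1=1$ and $\inf p_\om>0$. There is a random variable $H_\om\ge1$ with $\ln H_{\te^{-n}\om}=o(n)$ a.s. (for instance, with $\ln H\in L^1$) such that
\[
v(u_\om)\le H_\om\quad\text{and}\quad|\ln p_\om(y_i)-\ln p_\om(y_i')|\le H_\om d(x,x')^\eta
\]
for all the pairs in Assumption \ref{A1}.
\end{assumption}

By Lemma \ref{Meas} below there are probability measures $\mu_\om$ with $(\cA^\om)^*\mu_{\te\om}=\mu_\om$, and $\mu=\int\mu_\om dP$ is $T$-invariant and ergodic. The setting of \cite{H1} is the following special case.

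\begin{assumption}[The uniform case]\label{A3}
Assumption \ref{A1} holds, with $n_\om$, $(1-\varrho_\om)^{-1}$ and the number of preimages bounded. There is a measurable $\phi:\cE\to\bbR$ such that $\|\phi_\om\|$ and $\|u_\om\|$ are bounded, the operators $\cL^\om g(x)=\sum_{y\in T_\om^{-1}x}e^{\phi_\om(y)}g(y)$ preserve joint measurability, and
\[
p_\om=e^{\phi_\om}\bh_\om/(\boldsymbol\la_\om\,\bh_{\te\om}\circ T_\om),
\]
where $(\boldsymbol\la_\om,\bh_\om,\boldsymbol\nu_\om)$ is the Ruelle--Perron--Frobenius (RPF) triplet of $\cL^\om$.
\end{assumption}

In this case $\|\ln\bh_\om\|$ is bounded \cite[Chapter 5]{HK}, so Assumption \ref{A2} holds with a constant $H$, and $\mu_\om=\bh_\om\boldsymbol\nu_\om$ is the random Gibbs measure. We write
\[
\gam=\mu(u),\quad m(\om)=\mu_\om(u_\om),\quad M_n=\mu_\om(S_n),\quad V_n=\operatorname{var}_{\mu_\om}S_n,\quad s_n=\sqrt{1+V_n}.
\]
Call $u$ \emph{degenerate} if $u-r+r\circ T$ is $\mu$-a.e. a function of $\om$ for some measurable $r:\cE\to\bbR$. In the uniform case $V_n/n$ tends a.s. to a constant $\sig^2$, which is positive exactly when $u$ is non-degenerate (see Section \ref{secPress}).

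Let $G$ be the group of all $t\in\bbR$ for which
\begin{equation}\label{Coh}
e^{itu}=\la(\om)\,\frac{q\circ T}{q}\qquad\mu\text{-a.e.}
\end{equation}
for some measurable $\la$ and $q$ of modulus one. Let $G_1$ be the subgroup where $\la$ can be taken constant, and $G_0$ the one where $\la=1$ is possible. Proposition \ref{Dich} shows that these groups are discrete when $u$ is non-degenerate.

For $h>0$ put $\Lambda_h=\frac{2\pi}h\bbZ$ and $\ka_h=h\sum_{j\in\bbZ}\del_{jh}$. Put $\Lambda_0=\{0\}$ and let $\ka_0$ be Lebesgue measure. Our test functions form the space $W$ of continuous $g:\bbR\to\mathbb C$ with $\|g\|_W=\sum_{j\in\bbZ}\sup_{[j,j+1]}|g|<\infty$. We write $g_a=g(\cdot-a)$, and $\varphi_s$ for the density of the normal law $N(0,s^2)$.

\subsection{The local limit theorem}
\begin{theorem}[Local limit theorem]\label{LLT}
Suppose that Assumption \ref{A3} holds and $\sig>0$. Let $h=0$, or let $h>0$ and $u$ take values in $h\bbZ$. Let $\Sigma>0$. Then
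\begin{equation}\label{LLTeq}
\lim_{n\to\infty}\sup_{a\in\bbR}\Big|\sqrt n\,\mu\big(g(S_n-a)\big)-\ka_h(g_a)\,\varphi_\Sigma\Big(\frac{a-n\gam}{\sqrt n}\Big)\Big|=0
\end{equation}
for every $g\in W$ if and only if both of the following hold:
\begin{itemize}
\item[(a)] $\mu(e^{itS_n})\to0$ locally uniformly in $t\in\bbR\setminus\Lambda_h$;
\item[(b)] $\sup_{a}\big|\sqrt n\,\bbE\varphi_{s_n}(a-M_n)-\varphi_\Sigma\big((a-n\gam)/\sqrt n\big)\big|\to0$.
\end{itemize}
Condition \emph{(a)} holds if $G=\Lambda_h$. Condition \emph{(b)} holds if $(M_n-n\gam)/\sqrt n$ converges in law to $N(0,\Sigma^2-\sig^2)$ and
\begin{equation}\label{UI}
\lim_{n\to\infty}\sqrt n\,\bbE(1+V_n)^{-1/2}=\sig^{-1}.
\end{equation}
If $m$ is constant, \emph{(b)} is equivalent to $\Sigma=\sig$ together with \eqref{UI}. Finally, \eqref{UI} holds if $P(V_n\le cn)=o(n^{-1/2})$ for some $c>0$.
\end{theorem}

\subsection{The renewal theorem}
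Let $U_\om(B)=\sum_{n\ge0}\mu_\om(S_n\in B)$ and $U=\int U_\om dP$. When $u$ is non-degenerate, $G_0=\Lambda_h$ for some $h\ge0$. If $h>0$, fix a measurable $r$ with $u\equiv r-r\circ T$ modulo $h$, and if $h=0$ put $r=0$. For measurable $f,f':\cE\to\mathbb C$ and $g\in W$ define
\begin{gather*}
\cU_\om(a)=\sum_{n\ge0}\mu_\om\big(f\cdot f'\circ T^n\cdot g(S_n-a)\big),\\
L(\bx,a)=\frac1\gam\int f'(\by)\,\ka_h\big(g_{a-r(\bx)+r(\by)}\big)\,d\mu(\by),\qquad\bx\in\cE.
\end{gather*}

\begin{theorem}[Renewal theorem]\label{Ren}
Suppose that Assumptions \ref{A1} and \ref{A2} hold, that $u\in L^1(\mu)$ is non-degenerate, that $\gam>0$ and that $U([-1,1])<\infty$. Then for all bounded $f,f'$ and all $g\in W$,
\begin{equation}\label{RenEq}
\lim_{a\to-\infty}\cU_\om(a)=0,\qquad\lim_{a\to\infty}\big(\cU_\om(a)-\mu_\om(fL(\cdot,a))\big)=0
\end{equation}
in $L^1(P)$. In particular, the relation
\[
\lim_{a\to\infty}\sum_{n\ge0}\mu\big(f\cdot f'\circ T^n\cdot g(S_n-a)\big)=\frac{\mu(f)\mu(f')}{\gam}\int g(y)\,dy
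\]
holds for all such $f,f',g$ if and only if $G_0=\{0\}$.
\end{theorem}

The condition on $U$ is necessary for $U$ to be a Radon measure, and it is automatic if $\inf u>0$. In the uniform case more is true.

\begin{theorem}\label{Ren2}
Suppose that Assumption \ref{A3} holds, $\sig>0$ and $\gam>0$.

\emph{(i)} For bounded $f,f'$ and $g\in W$, the limits \eqref{RenEq} hold in $P$-probability, even if $U$ is not locally finite.

\emph{(ii)} If $\operatorname{ess\,inf}m>0$ then $U_\om([a,a+1])$ is bounded uniformly in $a$ and a.e. $\om$. Moreover, \eqref{RenEq} holds in $L^1(P)$ whenever $f'$ is bounded and $\bbE\|f_\om\|_\infty<\infty$.

\emph{(iii)} If $m$ is constant and $G=\Lambda_h$, with $h$ as in Theorem \ref{LLT}, then for every $g\in W$, $P$-a.s., $U_\om(g_a)-\ka_h(g_a)/\gam\to0$ as $a\to\infty$.
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorems 2.7 and 2.8]{H1}, $m$ is constant and $\sig>0$. By Lemma 4.3 there, $\|\cA_{it}^{\om,n}\|\to0$ in probability for $t\notin\Lambda_h$. In view of Proposition \ref{Dich}(ii) this forces $G=G_0=\Lambda_h$. So these two theorems are contained in Theorems \ref{LLT} and \ref{Ren2}(ii). If $\te$ is not invertible, our results apply to its natural extension, and the annealed ones descend to the projection of $\mu$.
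\end{remark}

\subsection{Mixing base maps}
Suppose now that $\te$ is the two-sided shift of a stationary process $(\zeta_j)$, and that $T_\om,\phi_\om,u_\om$ and $\cL^\om$ are measurable functions of $\zeta_0$. Let $\alpha(n)$ be the supremum of $|P(A\cap B)-P(A)P(B)|$ over $A\in\sig(\zeta_j:j\le0)$ and $B\in\sig(\zeta_j:j\ge n)$.

\begin{theorem}\label{Mix}
In these circumstances, let Assumption \ref{A3} hold and $\sig>0$.

\emph{(i)} Let $h$ be as in Theorem \ref{LLT} and suppose that $G_1=\Lambda_h$. If $\sum\alpha(n)<\infty$, then \eqref{LLTeq} holds with $\Sigma^2=\sig^2+\lim n^{-1}\operatorname{var}M_n$. If $m$ is constant, $\alpha(n)=o(n^{-1/2})$ suffices.

\emph{(ii)} If $\sum\alpha(n)<\infty$ and $\gam>0$, then $U([-1,1])<\infty$, so Theorem \ref{Ren} applies.
\end{theorem}

The condition $G_1=\Lambda_h$ is the classical aperiodicity of $u$ with respect to $T$. No continuity in $\om$ is assumed.

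\section{Random transfer operators}\label{sec3}
Below, $C$ and $c$ denote positive constants which may change from line to line and, unless stated otherwise, do not depend on $\om$, $n$ or $a$. We use $\hat g(t)=\int g(y)e^{-ity}dy$, and fix a point $x_0\in\cX$. Since $\cF$ is complete, the measurable projection theorem \cite[Theorem III.23]{CV} gives measurability of the suprema over $\cX$ or $C(\cX)$ used below, and of maps $\Om\to C(\cX)$ with measurable graph.

\subsection{The invariant measure}
In this subsection and the next we use only Assumptions \ref{A1} and \ref{A2}. Pairing preimages and using $|p-p'|\le(p+p')|\ln p-\ln p'|$, we get
\[
\|\cA_{it}^\om g\|_\infty\le\|g\|_\infty,\qquad v(\cA_{it}^\om g)\le\varrho_\om^\eta v(g)+(|t|+2)H_\om\|g\|_\infty .
\]
Fix $R>0$ and set
\[
Q(\om)=(R+3)\sum_{j\ge1}H_{\te^{-j}\om}\prod_{i=1}^{j-1}\varrho_{\te^{-i}\om}^\eta,\qquad\|g\|_\om=\max\Big(\|g\|_\infty,\frac{v(g)}{Q(\om)}\Big).
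\]
The products decay exponentially by the ergodic theorem, so $Q<\infty$ a.s., and $Q$ is bounded in the uniform case. Since $Q(\te\om)=\varrho_\om^\eta Q(\om)+(R+3)H_\om$,
\begin{equation}\label{LY}
\|g\|_\om\le1,\ |t|\le R\quad\Longrightarrow\quad\|\cA^\om_{it}g\|_{\te\om}\le1,\quad v(\cA_{it}^\om g)\le Q(\te\om)-1 .
\end{equation}
Iterated pairing shows that $T_\om^nB(y,\rho)\supset B(T_\om^ny,\xi)$ once $\xi\prod_{j<n}\varrho_{\te^j\om}<\rho$. Hence
\begin{equation}\label{Cover}
T_\om^lB(y,\rho)=\cX\quad\text{for all }y\text{ and all }l\ge l(\om,\rho),
\end{equation}
for some finite $l(\om,\rho)$. The next lemma is standard (compare \cite{MSU}).

\begin{lemma}\label{Meas}
For a.e. $\om$ there is a probability measure $\mu_\om$ of full support such that $\cA^{\om,n}g\to\mu_\om(g)$ uniformly for every continuous $g$, and $\mu_{\te\om}(f\cA^\om g)=\mu_\om(f\circ T_\om\cdot g)$. A function in $L^1(\mu_\om)$ which is a.e. a function of $T_\om^n$ for every $n$ is a.e. constant. The measure $\mu$ is $T$-invariant and ergodic.
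\end{lemma}
\begin{proof}
Let $g$ be real with $\|g\|_\om\le1$, and put $g_n=\cA^{\om,n}g$. Then $\min g_n$ increases and $\max g_n$ decreases. Suppose that their difference stays above a rational $\del>0$. Choose $K$ with $P(Q\le K)>0$, and $\rho\le\xi$ with $K\rho^\eta\le\del/2$. Then choose $l$ and $\ve>0$ such that the set of $\om'$ with
\[
Q(\om')\le K,\qquad l(\om',\rho)\le l,\qquad\prod_{j<l}\inf p_{\te^j\om'}\ge\ve
\]
has positive measure. When $\te^n\om$ lies in this set, $g_n\ge\min g_n+\del/2$ on a ball of radius $\rho$, so $\min g_{n+l}\ge\min g_n+\ve\del/2$ by \eqref{Cover}. This happens for infinitely many $n$, a contradiction.

Thus $g_n$ tends uniformly to a constant, and by density so it does for all continuous $g$. The limit defines $\mu_\om$, and $\mu_{\te\om}(\cA^\om g)=\mu_\om(g)$. This gives the duality, the invariance of $\mu$ and, with \eqref{Cover}, full support. If $F$ is a function of $T_\om^n$ then $F=(\cA^{\om,n}F)\circ T_\om^n$. So for $F$ as in the statement, $\|F-\mu_\om(F)\|_{L^1(\mu_\om)}=\|\cA^{\om,n}F-\mu_\om(F)\|_{L^1(\mu_{\te^n\om})}\to0$. In particular $T$-invariant functions depend only on $\om$, and are therefore constant.
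\end{proof}

\subsection{Norm estimates for large $t$}
\begin{proposition}\label{Dich}
\emph{(i)} The group $G$ is closed. For every compact $J\subset\bbR\setminus G$ there are $c>0$ and a finite random variable $C_\om$ such that $\sup_{t\in J}\|\cA_{it}^{\om,n}g\|_\infty\le C_\om e^{-cn}\|g\|$ for all $g\in\cH$ and $n\ge1$.

\emph{(ii)} If $t\in G$ and $|t|<R$, then \eqref{Coh} has a solution, valid for a.e. $\om$ and all $x$, with $v(q_\om)\le Q(\om)$ and $q_\om(x_0)=1$.

\emph{(iii)} If $u$ is non-degenerate then $G$ is discrete.
\end{proposition}
\begin{proof}
Let $|t|<R$, and let $\ell_n(\om,t)\le1$ be the norm of $\cA_{it}^{\om,n}$ from $\|\cdot\|_\om$ to $\|\cdot\|_{\te^n\om}$. It is submultiplicative along orbits and continuous in $t$. There are two cases.

Suppose first that $P(\ell_n(\cdot,t)<1)>0$ for some $n$. Then for some neighborhood $I$ of $t$ and some $\ve>0$, the event $\sup_I\ell_n\le1-\ve$ has positive probability. Almost every orbit visits it with a fixed positive frequency. Using visits which are at least $n$ apart, we get $\sup_I\ell_N(\om,\cdot)\le C_\om e^{-cN}$ for all $N$. Moreover $I\cap G=\emptyset$. Indeed, for $t'\in I$ the decay and the density of $\cH$ give $\|\cA_{it'}^{\om,N}F\|_{L^1}\to0$ for all $F\in L^1(\mu_\om)$, while a solution of \eqref{Coh} at $t'$ would satisfy $|\cA_{it'}^{\om,N}q_\om|=1$ a.e.

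Otherwise $\ell_n(\om,t)=1$ for all $n$ and a.e. $\om$. By the last inequality in \eqref{LY} there are $g_n$ and $x_n$ with $\|g_n\|_\om\le1$ and $|\cA_{it}^{\om,n}g_n(x_n)|\to1$. Along a subsequence $g_n\to g$ uniformly, with $\|g\|_\om\le1$. For fixed $j\ge0$, along this subsequence,
\[
1-o(1)\le\cA^{\te^j\om,n-j}\big|\cA_{it}^{\om,j}g\big|(x_n)\longrightarrow\mu_{\te^j\om}\big(|\cA_{it}^{\om,j}g|\big).
\]
Since $\mu_{\te^j\om}$ has full support, $g$ belongs to
\[
\cK_\om=\{g:\ \|g\|_\om\le1,\ |\cA_{it}^{\om,j}g|\equiv1\text{ for all }j\ge0\}.
\]
For $g\in\cK_\om$, equality in the triangle inequality gives $ge^{itS_j}=(\cA_{it}^{\om,j}g)\circ T_\om^j$. By Lemma \ref{Meas} the ratio of two elements of $\cK_\om$ is therefore constant. So there is a unique $q_\om\in\cK_\om$ with $q_\om(x_0)=1$, and it is measurable in $\om$. Since $\cA_{it}^\om q_\om\in\cK_{\te\om}$, it equals $\la(\om)q_{\te\om}$, and \eqref{Coh} follows. As $R$ is arbitrary, this proves (i) and (ii).

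If $G$ is not discrete then $G=\bbR$. Take $R=2$, and let $q_t$ be the solutions from (ii) for rational $t\in[0,1]$. Fix a typical $\om$. The set $O$ of points $y$ with $T_\om^ny=T_\om^nx_0$ for all large $n$ is dense by \eqref{Cover}. On $O$ put $r_\om(y)=S_n(\om,y)-S_n(\om,x_0)$ with $n$ large. By \eqref{Coh}, $q_{t,\om}=e^{-itr_\om}$ on $O$. Hence for close $y,y'\in O$ and all $t\in[0,1]$,
\[
|e^{it(r_\om(y)-r_\om(y'))}-1|\le Q(\om)d(y,y')^\eta\le1,
\]
which implies $|r_\om(y)-r_\om(y')|\le2Q(\om)d(y,y')^\eta$. So $r_\om$ extends continuously to $\cX$, with $q_t=e^{-itr}$, and $r=\lim_jij(q_{1/j}-1)$ is measurable. By \eqref{Coh}, $e^{it(u-r+r\circ T)}$ does not depend on $x$ for rational $t\in[0,1]$. Thus $u$ is degenerate.
\end{proof}

\subsection{Pressure near $0$}\label{secPress}
For the rest of this section Assumption \ref{A3} is in force. We need the following part of the random complex RPF theorem of Hafouta and Kifer (\cite[Corollary 5.4.2]{HK}, restated as \cite[Theorem 3.1]{H1}). For a.e. $\om$, all $n$ and all $g\in\cH$,
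\begin{equation}\label{Exp}
\|\cA^{\om,n}g-\mu_\om(g)\|\le Ce^{-cn}\|g\|.
\end{equation}
Moreover, on a fixed disc around $0$ there are non-vanishing analytic functions $\Upsilon_{\om,n}$ (the products of the RPF eigenvalues), with $\Upsilon_{\om,n}(0)=1$ and $\|\cA_z^{\om,n}\|\le C|\Upsilon_{\om,n}(z)|$.

By the Schwarz lemma, $\cA_z^{\om,n}/\Upsilon_{\om,n}(z)=\cA^{\om,n}+O(|z|)$ in operator norm. Hence $\mu_\om(e^{zS_n})=\mu_{\te^n\om}(\cA_z^{\om,n}1)=\Upsilon_{\om,n}(z)(1+O(|z|))$. So on a smaller fixed disc $\mu_\om(e^{zS_n})\ne0$, and
\begin{equation}\label{Pert}
\Big\|\frac{\cA_z^{\om,n}g}{\mu_\om(e^{zS_n})}-\mu_\om(g)\Big\|\le C(|z|+e^{-cn})\|g\|.
\end{equation}
Let $\Pi_{\om,n}(z)$ be the analytic logarithm of $\mu_\om(e^{z(S_n-M_n)})$ which vanishes at $0$. The point of the next result is that it holds however small $V_n$ is.

\begin{proposition}\label{Press}
There is $\del\in(0,1)$ such that for a.e. $\om$, all $n$ and all $z=\tau+it$ with $|z|\le\del$,
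\[
|\Pi_{\om,n}(z)-\tfrac12V_nz^2|\le C|z|^3s_n^2,\qquad\Re\Pi_{\om,n}(z)\le1+s_n^2(\tau^2-t^2/4).
\]
\end{proposition}
\begin{proof}
We use Gordin's decomposition. Put $\bar u=u-m$, $\psi_\om=\sum_{j\ge1}\cA^{\te^{-j}\om,j}\bar u_{\te^{-j}\om}$ and $D=\bar u+\psi-\psi\circ T$. By \eqref{Exp}, $\|\psi_\om\|\le C$. Also $\cA^\om D_\om=0$, and $\cA^\om(D_\om^2)=\cA^\om((\bar u_\om+\psi_\om)^2)-\psi_{\te\om}^2$ is bounded in $\cH$. Fix $\om$, and let
\[
\cB_j=(T_\om^j)^{-1}\cB,\qquad D_j=D\circ T^j,\qquad w_j=\mu_\om(D_j^2\,|\,\cB_{j+1}),\qquad\tilde V_n=\sum_{j<n}\mu_\om(w_j).
\]
The $D_j$ are bounded reverse martingale differences, and $S_n-M_n=\sum_{j<n}D_j+O(1)$. Therefore
\begin{equation}\label{VV}
\big|V_n^{1/2}-\tilde V_n^{1/2}\big|\le C .
\end{equation}
For small real $\tau$ we have $\mu_\om(e^{2\tau D_j}|\cB_{j+1})\le e^{4\tau^2w_j}$. Conditioning successively gives $\mu_\om(e^{\sum_{j<n}(2\tau D_j-4\tau^2w_j)})\le1$, and by the Cauchy--Schwarz inequality
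\[
\mu_\om\big(e^{\tau\sum_{j<n}D_j}\big)^2\le\mu_\om\big(e^{4\tau^2\sum_{j<n}w_j}\big).
\]

Next we use Khas'minskii's argument. Split $\{0,\dots,n-1\}$ into at most $1+\tilde V_n$ intervals $I$ with $\sum_{j\in I}\mu_\om(w_j)\le1+\|D\|^2_\infty$. By \eqref{Exp} there is a constant $K$ such that $\mu_\om(\sum_{i\in I,\,i\le j}w_i|\cB_{j+1})\le K$ for all $j\in I$. Now bound $(\sum_Iw_j)^l$ by $l!\sum_{j_1\ge\dots\ge j_l}w_{j_1}\cdots w_{j_l}$, and sum out $j_l,j_{l-1},\dots$ in turn. With $\cB_I=\cB_{1+\max I}$, this gives $\mu_\om((\sum_Iw_j)^l|\cB_I)\le l!K^l$. Hence $\mu_\om(e^{\sum_Iw_j/2K}|\cB_I)\le2$, and conditioning on the intervals in order yields $\mu_\om(e^{\sum_{j<n}w_j/2K})\le2^{1+\tilde V_n}$.

Consequently $\Re\Pi_{\om,n}(z)\le\Pi_{\om,n}(\tau)\le Cs_n^2$ on a fixed disc. By the Borel--Carath\'eodory inequality, $|\Pi_{\om,n}|\le Cs_n^2$ on a smaller one. Since $\Pi_{\om,n}'(0)=0$ and $\Pi''_{\om,n}(0)=V_n$, Cauchy's estimates give the first claim. The second follows from it when $C\del\le\frac14$.
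\end{proof}

By \eqref{VV} and the ergodic theorem, $V_n/n\to\sig^2=\mu(D^2)$ a.s. If $\sig=0$ then $D=0$, so $u$ is degenerate. If $u$ is degenerate then $G=\bbR$. Proposition \ref{Dich}(ii), \eqref{Pert} and Proposition \ref{Press} then give $1=\|\cA_{it}^{\om,n}q_\om\|_\infty\le Ce^{-t^2s_n^2/4}$ for small $t$, so $\sig=0$. We also record that, by \eqref{Exp},
\begin{equation}\label{Vadd}
V_n=\sum_{j<n}\varsigma\circ\te^j+O(1),\qquad\varsigma(\om)=\mu_\om(\bar u^2)+2\sum_{l\ge1}\mu_\om(\bar u\cdot\bar u\circ T^l),
\end{equation}
where $\varsigma$ is bounded and $\bbE\varsigma=\sig^2$.

\subsection{Additional estimates}
From now on in this section $\sig>0$, and we decrease $\del$ so that the $\del$-neighborhoods of the points of $G$ are disjoint. Fix a strictly positive Schwartz function $k$ with $\int k=1$ and $\hat k$ supported in $[-\del/2,\del/2]$. One may take a multiple of the convolution of a Gaussian with $|k_0|^2$, where $\hat k_0\in C_c^\infty$ has small support.

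\begin{lemma}
For a.e. $\om$, all $n\ge0$ and all $a\in\bbR$, with $x=a-M_n$,
\begin{gather}
\mu_\om(S_n\in[a,a+1])\le Cs_n^{-1}e^{-c|x|/s_n},\label{Loc1}\\
\big|\mu_\om(k(S_n-a))-\varphi_{s_n}(x)\big|\le Cs_n^{-3/2}(1+|x|/s_n)^{-2}.\label{Loc2}
\end{gather}
\end{lemma}
\begin{proof}
Write $s=s_n$ and $\Pi=\Pi_{\om,n}$. For $|\tau|\le\del/2$ we have $\bbI_{[0,1]}(y)\le Ce^{\tau y}k(y)$. By Fourier inversion and Proposition \ref{Press}, the left side of \eqref{Loc1} is at most
\[
Ce^{-\tau x}\int_{|t|\le\del/2}e^{\Re\Pi(\tau+it)}dt\le Cs^{-1}e^{-\tau x+\tau^2s^2}.
\]
Take $\tau=\del\operatorname{sgn}(x)/2s$ to get \eqref{Loc1}. The left side of \eqref{Loc2} is at most
\[
\int\big|\hat k(t)\big(e^{\Pi(it)}-e^{-s^2t^2/2}\big)+(\hat k(t)-1)e^{-s^2t^2/2}\big|dt
\le C\int(|t|+|t|^3s^2)e^{-s^2t^2/4}dt,
\]
which is $O(s^{-2})$. By \eqref{Loc1} and the rapid decay of $k$, it is also at most $Cs^{-1}(1+|x|/s)^{-4}$. The geometric mean of these two bounds is \eqref{Loc2}.
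\end{proof}

For $t\in G$, with $q$ and $\la$ from Proposition \ref{Dich}(ii), put
\[
\Xi_n(t)=\mu_\om(\bar q_\om)\,\mu_{\te^n\om}(q_{\te^n\om})\prod_{j<n}\la(\te^j\om).
\]
Then $|\Xi_n(t)|\le1$. For $t\in\Lambda_h$, with $h$ as in Theorem \ref{LLT}, we take $q=\la=1$, so that $\Xi_n(t)=1$.

\begin{lemma}\label{QLLT}
For a.e. $\om$, all $t\in G$ and all $y\in\bbR$,
\begin{equation}\label{Char}
\mu_\om\big(e^{i(t+y/\sqrt n)S_n}\big)=\Xi_n(t)e^{iyM_n/\sqrt n-\sig^2y^2/2}+o(1).
\end{equation}
If $\hat g\in C_c^\infty$ then, a.s. and uniformly in $a$,
\begin{equation}\label{Qexp}
\sqrt n\,\mu_\om(g(S_n-a))=\varphi_\sig\Big(\frac{a-M_n}{\sqrt n}\Big)\sum_{t\in G}\hat g(t)e^{-ita}\Xi_n(t)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
For $t\in G$ and $|t'|\le\del$, equations \eqref{Coh} and \eqref{Pert} give
\begin{align*}
\mu_\om(e^{i(t+t')S_n})&=\mu_{\te^n\om}\big(q_{\te^n\om}\cA_{it'}^{\om,n}\bar q_\om\big)\prod_{j<n}\la(\te^j\om)\\
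&=e^{it'M_n+\Pi_{\om,n}(it')}\big(\Xi_n(t)+O(|t'|+e^{-cn})\big).
\end{align*}
With Proposition \ref{Press} this yields \eqref{Char}, and bounds the left side of \eqref{Char} by $Ce^{-\sig^2y^2/8}$ for $|y|\le\del\sqrt n$ and large $n$. Now write
\[
\mu_\om(g(S_n-a))=\frac1{2\pi}\int\hat g(t)e^{-ita}\mu_\om(e^{itS_n})\,dt.
\]
The part of the integral outside the $\del$-neighborhood of $G$ is exponentially small by Proposition \ref{Dich}(i). Near each of the finitely many relevant $t\in G$, substitute $t+y/\sqrt n$ and use dominated convergence.
\end{proof}

\section{Annealed limit theorems}\label{sec4}
\subsection{Proof of the LLT}
Let $\Gamma_n=\{s_n^2\ge\sig^2n/2\}$, so that $P(\Gamma_n)\to1$. We regard functions of $a$ also as functions of $y=(a-n\gam)/\sqrt n$, and put
\begin{gather*}
\pi_n=\bbE\,\varphi_\sig\big((a-M_n)/\sqrt n\big),\\
\Delta_n=\sqrt n\,\bbE\big[\bbI_{\Gamma_n^c}\varphi_{s_n}(a-M_n)\big],\qquad
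\Delta_n'=\sqrt n\,\bbE\big[\bbI_{\Gamma_n^c}\mu_\om(k(S_n-a))\big].
\end{gather*}
As a function of $y$, $\pi_n$ is the density of the sum of $(M_n-n\gam)/\sqrt n$ and an independent $N(0,\sig^2)$ variable. It is Lipschitz uniformly in $n$. By bounded convergence on $\Gamma_n$ and \eqref{Loc2}, uniformly in $a$,
\begin{equation}\label{Split}
\begin{split}
\sqrt n\,\bbE\varphi_{s_n}(a-M_n)&=\pi_n+\Delta_n+o(1),\\
\sqrt n\,\mu(k(S_n-a))&=\pi_n+\Delta_n'+o(1).
\end{split}
\end{equation}

\begin{lemma}\label{Comp}
$C^{-1}\sup_a\Delta_n\le\sup_a\Delta_n'\le C\sup_a\Delta_n$.
\end{lemma}
\begin{proof}
For $j\ge0$ let $E_{j,a}=\Gamma_n^c\cap\{2^j\le s_n<2^{j+1},\ |M_n-a|\le2^j\}$, and put
\[
\ve_n=\sqrt n\,\sup_{j,a}2^{-j}P(E_{j,a}).
\]
On $E_{j,a}$ we have $\varphi_{s_n}(a-M_n)\ge c2^{-j}$, so $\ve_n\le C\sup\Delta_n$. On the same event Chebyshev's inequality gives $\mu_\om(|S_n-a|\le5\cdot2^j)\ge\frac34$. The indicator of $[-5\cdot2^j,5\cdot2^j]$ is at most $C$ times a sum of $O(2^j)$ translates of $k$, so also $\ve_n\le C\sup\Delta_n'$. Finally, split $\Gamma_n^c$ into the events $E_{j,a+i2^j}$, $i\in\bbZ$, $j\ge0$, and apply \eqref{Loc2}:
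\[
|\Delta_n-\Delta_n'|\le C\sum_{j\ge0}\sum_{i\in\bbZ}2^{-3j/2}(1+|i|)^{-2}\,2^j\ve_n\le C\ve_n.\qedhere
\]
\end{proof}

We claim that (b) is equivalent to
\begin{equation}\label{bb}
\sup\Delta_n\to0\quad\text{and}\quad\sup|\pi_n-\varphi_\Sigma|\to0.
\end{equation}
By \eqref{Split}, \eqref{bb} implies (b). Conversely, $\Delta_n\ge0$ and $\int\Delta_ndy=P(\Gamma_n^c)\to0$. So under (b), the integrals of $|\pi_n-\varphi_\Sigma|$ over unit intervals tend to zero uniformly. The Lipschitz bound gives $\pi_n\to\varphi_\Sigma$ uniformly, and then $\sup\Delta_n\to0$. Since $\ka_h(k_a)=1$ by Poisson summation, the same argument with $\Delta_n'$, together with Lemma \ref{Comp}, shows that \eqref{LLTeq} for $g=k$ is also equivalent to \eqref{bb}.

\emph{Sufficiency.} Assume (a) and (b). Each $g\in W$ satisfies $|g|\le C\sum_j(\sup_{[j,j+1]}|g|)k_j$. Thus $\Gamma_n^c$ contributes $o(1)$ to $\sqrt n\,\mu(g(S_n-a))$, and the latter is at most $C\|g\|_W$ in modulus. By density we may therefore assume $\hat g\in C_c^\infty$. On $\Gamma_n$ the error in \eqref{Qexp} is bounded, by \eqref{Loc1}. Hence, uniformly in $a$,
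\[
\sqrt n\,\mu(g(S_n-a))=\sum_{t\in G}\hat g(t)e^{-ita}\,\bbE\Big[\Xi_n(t)\varphi_\sig\Big(\frac{a-M_n}{\sqrt n}\Big)\Big]+o(1).
\]
By Poisson summation the terms with $t\in\Lambda_h$ add up to $\ka_h(g_a)\pi_n$. For any other $t\in G$ the expectation has modulus at most
\[
\int\big|\bbE[\Xi_n(t)e^{iyM_n/\sqrt n}]\big|e^{-\sig^2y^2/2}dy.
\]
The integrand tends to zero pointwise by \eqref{Char} and (a), so the integral does too. With \eqref{bb} this proves \eqref{LLTeq}.

\emph{Necessity.} We saw that \eqref{LLTeq} implies (b) and \eqref{bb}. By \eqref{bb} and $V_n\le Cn$, the variables $(S_n-n\gam)/\sqrt n$ are tight. Given a compact $J\subset\bbR\setminus\Lambda_h$, take $g$ with $\hat g\in C_c^\infty(\bbR\setminus\Lambda_h)$ and $\hat g=1$ on $J$. Then $\ka_h(g_a)=0$, so $\sup_a|\mu(g(S_n-a))|=o(n^{-1/2})$. With tightness this gives $\int|\mu(g(S_n-a))|da\to0$. Since $\int\mu(g(S_n-a))e^{ita}da=\hat g(t)\mu(e^{itS_n})$, (a) follows.

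\emph{The remaining statements.} If $G=\Lambda_h$, then (a) follows from Proposition \ref{Dich}(i) and bounded convergence. Next, $\sqrt n/s_n\to1/\sig$ a.s., boundedly on $\Gamma_n$. So \eqref{UI} is equivalent to
\begin{equation}\label{UI2}
\sqrt n\,\bbE[\bbI_{\Gamma_n^c}s_n^{-1}]\to0.
\end{equation}
This implies $\sup\Delta_n\to0$, and the CLT for $M_n$ implies $\pi_n\to\varphi_\Sigma$ uniformly, by Fourier inversion. If $m$ is constant then $\pi_n=\varphi_\sig$, and $\sqrt{2\pi}\sup\Delta_n$ equals the left side of \eqref{UI2}. Lastly, that left side is at most $\sqrt nP(V_n\le cn)+c^{-1/2}P(\Gamma_n^c)$. \qed

\subsection{Proof of the renewal theorem}
Here we assume only Assumptions \ref{A1} and \ref{A2}, with $u\in L^1(\mu)$ non-degenerate and $\gam>0$. By Proposition \ref{Dich} we can fix $b>0$ with $G\subset\Lambda_b$.

\begin{lemma}\label{Inv}
For a.e. $\om$, all $f\in L^1(\mu_\om)$ and all $\psi\in L^1(\bbR)$, the function $\chi=\psi-\psi(\cdot+b)$ satisfies
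\[
\lim_{n\to\infty}\int_\bbR\mu_{\te^n\om}\Big(\big|\cA^{\om,n}\big(f\chi(s-S_n)\big)\big|\Big)ds=0.
\]
\end{lemma}
\begin{proof}
The integral is at most $\|f\|_{L^1}\|\chi\|_{L^1}$, so we may approximate $f$ and $\chi$. Take $f\in\cH$ and $\hat\psi\in C_c^\infty$. As $\hat\chi$ vanishes on $\Lambda_b$, Wiener's lemma shows that smoothly cutting $\hat\chi$ off near $\Lambda_b$ changes $\chi$ arbitrarily little in $L^1$. So assume $\hat\chi\in C_c^\infty(\bbR\setminus\Lambda_b)$. Then
\[
\cA^{\om,n}(f\chi(s-S_n))=\frac1{2\pi}\int\hat\chi(t)e^{its}\cA_{-it}^{\om,n}f\,dt
\]
is uniformly exponentially small by Proposition \ref{Dich}(i). This disposes of $|s|\le n^2$. The rest is at most $\|f\|_\infty\mu_\om(\int_{|s|>n^2}|\chi(s-S_n)|ds)$, which tends to zero because $S_n/n\to\gam$ a.e.
\end{proof}

For the next lemma pass to the natural extension of $(\cE,\mu,T)$, keeping the notation, and put $S_{-n}=-S_n\circ T^{-n}$. Since $\gam>0$, the function
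\[
\cN=\#\{n\in\bbZ:|S_n|\le1\}\ge1
\]
is finite a.e., and $\mu(\cN)=2U([-1,1])-1$. Write $\|f\|_*^2=\mu(|f|^2\cN)$.

\begin{lemma}\label{Transport}
For every interval $I$ of length one and every $F\ge0$,
\begin{gather}
\sum_{n\in\bbZ}\mu\big(\cN^{-1}\bbI_I(S_n)F\circ T^n\big)\le\mu(F),\label{Tr1}\\
\sum_{n\in\bbZ}\mu\big(|f|\,\bbI_I(S_n)\,|f'|\circ T^n\big)\le\|f\|_*\|f'\|_*.\label{Tr2}
\end{gather}
\end{lemma}
\begin{proof}
If exactly $l$ of the sums $S_n$ lie in $I$, then $\cN\circ T^n\ge l$ for each of them. Hence $\sum_n\bbI_I(S_n)/\cN\circ T^n\le1$ pointwise. By invariance, the left side of \eqref{Tr1} equals $\mu(F\sum_n\bbI_{-I}(S_{-n})/\cN\circ T^{-n})$, which is at most $\mu(F)$. For \eqref{Tr2}, apply the Cauchy--Schwarz inequality to the factors $|f|(\cN/\cN\circ T^n)^{1/2}$ and $|f'\circ T^n|(\cN\circ T^n/\cN)^{1/2}$, and use these two bounds.
\end{proof}

We shall prove \eqref{RenEq} in $L^1(P)$ for all bounded $f,f'$ on $\cE$ with $\|f\|_*,\|f'\|_*<\infty$. If $U([-1,1])<\infty$, this covers all bounded functions.

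\emph{Step 1: reductions.} By \eqref{Tr2}, $\bbE|\cU_\om(a)|\le\|g\|_W\|f\|_*\|f'\|_*$. Also $|L|\le C\|g\|_W\|f'\|_*$. So by approximation and a shift of $a$, we may assume that $g$ is smooth with support in $(0,B)$ for some $B$, and that $f'$ vanishes where $\#\{n\ge0:|S_n|\le1\}>K$, for some $K$. Then for each unit interval $I$ at most $K$ indices $n\ge0$ satisfy $S_n\in I$ and $f'\circ T^n\ne0$, as one sees by looking at the first of them. Therefore
\[
Y_a=\sum_{n\ge0}f'\circ T^n\cdot g(S_n-a)
\]
is bounded and Lipschitz in $a$, uniformly on $\cE$, and $\cU_\om(a)=\mu_\om(fY_a)$. As $\inf_{n\ge0}S_n>-\infty$ a.e., $Y_a\to0$ a.e. when $a\to-\infty$. This proves the first limit. Note also that
\begin{equation}\label{Shift}
Y_a(\bx)=Y_{a-S_n(\bx)}(T^n\bx)\qquad\text{if }a\ge\max_{j<n}S_j(\bx).
\end{equation}

\emph{Step 2: $\cU_\om(a)-\cU_\om(a+b)\to0$ a.s. as $a\to\infty$.} Let $\psi$ be a probability density and $\chi=\psi-\psi(\cdot+b)$. For fixed $n$, \eqref{Shift}, dominated convergence and duality give, as $a\to\infty$,
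\[
\int\chi(s)\,\cU_\om(a-s)\,ds=\int\mu_{\te^n\om}\Big(Y_{a-s}\cdot\cA^{\om,n}\big(f\chi(s-S_n)\big)\Big)ds+o(1).
\]
Taking $n$ large and using Lemma \ref{Inv}, we see that the left side tends to zero. It equals $\int\psi(s)(\cU_\om(a-s)-\cU_\om(a+b-s))ds$. Now concentrate $\psi$ near $0$ and use the Lipschitz bound.

\emph{Step 3: averaging.} Put $Y_a^J=J^{-1}\sum_{j=0}^{J-1}Y_{a+jb}$. We show that for a.e. $\bx$, as $J\to\infty$,
\begin{equation}\label{Av}
Y^J_a(\bx)\to L(\bx,a)\quad\text{locally uniformly in }a.
\end{equation}
By the Lipschitz bound it suffices to consider a fixed $a$. Let
\[
g^\circ(y)=\sum_{j\in\bbZ}g(y-jb)=\frac1b\sum_{t\in\Lambda_b}\hat g(t)e^{ity},
\]
where the Fourier series converges absolutely. The bounded quantity $\sum_{j=0}^{J-1}g(S_n-a-jb)$ equals $g^\circ(S_n-a)$ if $B\le S_n-a\le Jb$, and vanishes if $S_n-a\ge Jb+B$. Since $S_n/n\to\gam$,
\[
Y_a^J=\frac1J\sum_{n<Jb/\gam}f'\circ T^n\cdot g^\circ(S_n-a)+o(1)\longrightarrow\frac1\gam\sum_{t\in\Lambda_b}\hat g(t)e^{-ita}\Psi_t,
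\]
where $\Psi_t=\lim_NN^{-1}\sum_{n<N}e^{itS_n}f'\circ T^n$. This limit exists a.e. by the ergodic theorem for the circle extension of $T$ by $e^{itu}$. It satisfies $\Psi_t=e^{itu}\Psi_t\circ T$, so $|\Psi_t|$ is constant, and $\Psi_t=0$ unless $t\in G_0$. For $t\in G_0$ we have $e^{itS_n}=e^{itr}e^{-itr\circ T^n}$, so $\Psi_t=e^{itr}\mu(f'e^{-itr})$. Since $G_0\subset\Lambda_b$, Poisson summation gives \eqref{Av}.

\emph{Step 4: uniformity.} We claim that
\begin{equation}\label{Av2}
\lim_{J\to\infty}\sup_{a>0}\mu\big(|Y_a^J-L(\cdot,a)|\big)=0.
\end{equation}
Let $\tau=\min\{n:S_n\ge a\}\ge1$. By \eqref{Shift} and the definition of $r$, both $Y_a^J(\bx)$ and $L(\bx,a)$ are unchanged when $(\bx,a)$ is replaced by $(T^\tau\bx,a-S_\tau)$. Fix integers $N,R\ge1$. The functions $\ve_J=\sup_{-R\le a\le0}|Y_a^J-L(\cdot,a)|$ are uniformly bounded, and tend to zero a.e. by \eqref{Av}. If $S_\tau\le a+R$ then
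\[
|Y_a^J-L(\cdot,a)|\le\sum_n\bbI_{[a,a+R]}(S_n)\,\ve_J\circ T^n.
\]
If $S_\tau>a+R$, then for $n=\tau-1$ and some integer $i\ge0$ we have $S_n\in[a-i-1,a-i]$ and $u\circ T^n>R+i$. Applying \eqref{Tr1} on $\{\cN\le N\}$ in both cases,
\[
\mu\big(|Y_a^J-L(\cdot,a)|\big)\le C\mu(\cN>N)+CN\sum_{i\ge0}\mu(u>R+i)+NR\,\mu(\ve_J).
\]
Let $J\to\infty$, then $R\to\infty$ (using $u\in L^1$), and then $N\to\infty$. This proves \eqref{Av2}.

By Step 2 and bounded convergence, $\bbE|\cU_\om(a)-\mu_\om(fY_a^J)|\to0$ as $a\to\infty$, for each $J$. With \eqref{Av2} this gives the second limit in \eqref{RenEq}.

If $G_0=\{0\}$ then $L=\gam^{-1}\mu(f')\int g$. If $0\ne t\in G_0$, take $f=e^{-itr}$ and $f'=e^{itr}$. Then $\mu(fL(\cdot,a))=\gam^{-1}\hat g(t)e^{-ita}$, which has no limit when $\hat g(t)\ne0$. This completes the proof of Theorem \ref{Ren}. \qed

\subsection{Proof of Theorem \ref{Ren2}}\label{secRen2}
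(i) Put $M_{-n}=-M_n\circ\te^{-n}$, and let $A$ be the set of $\om$ with $|M_n|\ge\gam|n|/2$ for all $|n|\ge K$. Then $P(A)\to1$ as $K\to\infty$. We have $s_n^2\le C(n+1)$. So by \eqref{Loc1}, applied at $\te^n\om$ if $n<0$, the probability that $|S_n|\le1$ given $\om\in A$ is at most $Ce^{-c\sqrt{|n|}}$ for $|n|\ge K$. Thus $\|\bbI_A\|_*<\infty$, and \eqref{RenEq} holds for $f\bbI_A$ and $f'\bbI_A$. For $\om\in A$, this replacement changes $\mu_\om(fL)$ by $O(P(A^c))$, and changes $\cU_\om(a)$ by at most a constant times
\[
Z_\om(a)=\sum_{n\ge0}\bbI_{A^c}(\te^n\om)\,\mu_\om(|g|(S_n-a)).
\]

Let $\Om_J$ be the set on which $\#\{n\in\bbZ:|M_n|\le1\}\le J$, and both $s_n^2/(n+1)$ and $(1+|M_n|)/(n+1)$ lie in $[J^{-1},J]$ for all $n\ge0$. Then $P(\Om_J)\to1$. On $\Om_J$, \eqref{Loc1} gives $\mu_\om(S_n\in[a,a+1])\le C_J\,\omega_a^*(M_n)$, where
\[
\omega_a^*(x)=(1+|x|)^{-1/2}\exp\big(-c_J|x-a|(1+|x|)^{-1/2}\big).
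\]
Here $\sup_a\|\omega_a^*\|_W<\infty$. Indeed, $1+|x|$ is comparable to $1+|a|$ when $|x-a|\le(1+|a|)/2$, and is at most $3|x-a|$ otherwise. The proof of \eqref{Tr1} applies equally to the sums $M_n$ over $\te$, and yields $\bbE[\bbI_{\Om_J}Z_\om(a)]\le C_J\|g\|_WP(A^c)$ for all $a$. Let $K\to\infty$ and then $J\to\infty$.

(ii) Let $m\ge m_0>0$, and let $l=l(a)\ge0$ minimize $|M_l-a|$. With $j=|n-l|$ we have $|M_n-a|\ge m_0j/2$ and, by \eqref{Vadd}, $|s_n^2-s_l^2|\le C_1j$. If $2C_1j\le s_l^2$ then $s_n$ is comparable to $s_l$, and otherwise $s_n^2\le3C_1j$. So \eqref{Loc1} gives
\begin{equation}\label{Tail}
\mu_\om(S_n\in[a,a+1])\le Cs_l^{-1}e^{-cj/s_l}+Ce^{-c\sqrt j}.
\end{equation}
The sum over $n$ is uniformly bounded. Hence Theorem \ref{Ren} applies, and $|\cU_\om(a)|\le C\|f_\om\|_\infty\|f'\|_\infty\|g\|_W$. Unbounded $f$ are now handled by truncating $\|f_\om\|_\infty$.

(iii) We prove a more general statement, which is used again in Section \ref{sec6}. Let $m\ge m_0>0$ and $G=\Lambda_h$. Then for a.e. $\om$,
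\begin{equation}\label{Window}
U_\om(g_a)-\ka_h(g_a)/m_*\to0
\end{equation}
along any sequence $a\to\infty$ such that, for every $K$, eventually $m(\te^n\om)=m_*$ for all $|n-l(a)|\le K\sqrt{l(a)}$.

By (ii) we may assume that $g$ has compact support. By \eqref{Qexp}, \eqref{Loc1} and approximation in $W$,
\[
\mu_\om(g(S_n-a))=\ka_h(g_a)n^{-1/2}\varphi_\sig\big((a-M_n)/\sqrt n\big)+o(n^{-1/2})
\]
uniformly in $a$. Since $s_l\sim\sig\sqrt l$, by \eqref{Tail} the terms with $|n-l|>K\sqrt l$ contribute at most $Ce^{-cK}+o(1)$. In the other terms $a-M_n=(l-n)m_*+O(1)$, so they form a Riemann sum for $\ka_h(g_a)m_*^{-1}\int_{-Km_*}^{Km_*}\varphi_\sig$. Letting $K\to\infty$ gives \eqref{Window}. \qed

\section{Mixing conditions}\label{sec5}
In this section we prove Theorem \ref{Mix}.

\subsection{The fiberwise moments}
Let $\cL^{\om,n}$ denote the iterates of $\cL^\om$, so that $\cL^{\om,n}g$ is a scalar multiple of $\bh_{\te^n\om}\cA^{\om,n}(g/\bh_\om)$. Since $\mu_\om(1/\bh_\om)=1$, \eqref{Exp} gives, for bounded $F$ and continuous $g$,
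\begin{gather}
\frac{\cL^{\om,N}(F\cdot\cL^{\te^{-N}\om,N}1)(x_0)}{\cL^{\te^{-N}\om,2N}1(x_0)}=\cA^{\om,N}F(x_0)+O(e^{-cN}\|F\|_\infty),\label{Fin}\\
\boldsymbol\nu_\om(g)=\lim_{N\to\infty}\frac{\cL^{\om,N}g(x_0)}{\cL^{\om,N}1(x_0)}.\label{Nu}
\end{gather}
For $F=u_\om$, and for $F=u_\om\cdot u_{\te^l\om}\circ T_\om^l$ with $l\le N/2$, we have $\cA^{\om,N}F=\mu_\om(F)+O(e^{-cN})$. For these $F$ the left side of \eqref{Fin} depends only on $\zeta_{-N},\dots,\zeta_N$. It follows that $m$, and the function $\varsigma$ from \eqref{Vadd}, are within $Ce^{-cN}$ of functions of these coordinates. Consequently, two products of a bounded number of shifts of $m$ and $\varsigma$, separated by a time gap $j$, have covariance $O(\ve(j))$, where
\[
\ve(j)=\alpha(\lfloor j/3\rfloor)+e^{-cj}.
\]

If $\alpha(n)=o(n^{-1/2})$, then $\operatorname{var}V_n=o(n^{3/2})$ by \eqref{Vadd}. Chebyshev's inequality gives $P(V_n\le\sig^2n/2)=o(n^{-1/2})$, so \eqref{UI} holds. This proves (b) when $m$ is constant.

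Suppose that $\sum\alpha(n)<\infty$. By monotonicity $\alpha(n)=o(1/n)$, so \eqref{UI} holds again. By \cite[Theorem 18.6.3]{IL}, a bounded function of a strongly mixing stationary sequence with summable coefficients satisfies the CLT, provided that its $L^1$ distances to functions of $\zeta_{-N},\dots,\zeta_N$ are summable in $N$. The limit variance is that of the normalized sums, and may be zero. Applying this to $m$ gives (b).

For Theorem \ref{Mix}(ii), let $X_j=m\circ\te^j-\gam$. For $i_1\le\dots\le i_4$, splitting at the largest gap $j$ between consecutive indices gives
\[
|\bbE X_{i_1}X_{i_2}X_{i_3}X_{i_4}|\le C\ve(j)+C\ve(i_2-i_1)\ve(i_4-i_3).
\]
Hence $\bbE(M_n-n\gam)^4\le Cn\sum_{j\le n}(j+1)^2\ve(j)+Cn^2$. By Markov's inequality,
\[
\sum_{n\ge1}P(M_n\le\gam n/2)\le C+C\sum_j\ve(j)<\infty.
\]
When $M_n>\gam n/2$, \eqref{Loc1} gives $\mu_\om(|S_n|\le1)\le Ce^{-c\sqrt n}$. So $U([-1,1])<\infty$.

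\subsection{The characteristic functions}
It remains to verify (a) when $\alpha(n)\to0$ and $G_1=\Lambda_h$. We follow the classical argument for lifting exactness to circle extensions (compare \cite{Par}). Let $\cG=\sig(\zeta_j:j\ge0)\otimes\cB$ and $\cG_n=T^{-n}\cG$. These $\sig$-algebras decrease, and $u$ is $\cG$-measurable.

Their intersection is $\mu$-trivial. Indeed, let $F$ be bounded, with $F=F^{(n)}\circ T^n$ a.e. for every $n$, where $F^{(n)}$ is bounded and $\cG$-measurable. By Lemma \ref{Meas}, $F$ is a function of $\om$. As $\boldsymbol\nu_{\te^n\om}$ is equivalent to $\mu_{\te^n\om}$, we have $F(\om)=\boldsymbol\nu_{\te^n\om}(F^{(n)}_{\te^n\om})$. By \eqref{Nu} this depends only on the $\zeta_j$ with $j\ge n$. A strongly mixing process has a trivial tail, so $F$ is constant.

Fix $t\notin\Lambda_h$. The closed subspaces $\cK_n=e^{-itS_n}L^2(\cG_n)$ decrease, and $F\mapsto e^{-itu}F\circ T$ maps $\cK_n$ into $\cK_{n+1}$. If $F,F'\in\cK_\infty=\bigcap_n\cK_n$, then $F\overline{F'}$ is measurable with respect to every $\cG_n$, and hence constant. So if $\cK_\infty\ne\{0\}$, it is spanned by one function $F$ of modulus one, and $e^{-itu}F\circ T$ is a constant multiple of $F$. This would give $t\in G_1$. Therefore $\cK_\infty=\{0\}$, and the norm $\del_j$ of the orthogonal projection of $1$ on $\cK_j$ tends to zero. For $n\ge j$ and real $t'$,
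\[
|\mu(e^{it'S_n})|\le\big|\mu\big(e^{itS_j}e^{it'S_{n-j}\circ T^j}\big)\big|+Cj|t-t'|\le\del_j+Cj|t-t'|.
\]
Condition (a) follows by compactness, and Theorem \ref{LLT} completes the proof. \qed

\section{Additional results: sharpness}\label{sec6}
Fix $\beta>0$. Let $R_j$, $j\in\bbZ$, be independent non-negative integer valued variables with $P(R_j>n)=\frac12(n+1)^{-1-\beta}$ for $n\ge0$. Put $\zeta_i=0$ if $j\le i<j+R_j$ for some $j$, and $\zeta_i=1$ otherwise. This process is stationary and ergodic, and $0<P(\zeta_0=1)<1$.

The event that $j+R_j>n$ for some $j\le0$ has probability comparable to $n^{-\beta}$. On it $\zeta_0=\dots=\zeta_n=0$. Off it, $(\zeta_i)_{i\ge n}$ agrees with a function of $(R_j)_{j\ge1}$, which is independent of $(\zeta_i)_{i\le0}$. Hence
\begin{equation}\label{Ex}
\alpha(n)=O(n^{-\beta}),\qquad P(\zeta_0=\dots=\zeta_n=0)\ge cn^{-\beta}.
\end{equation}

Let $\te$ be the shift of this process, $T_\om x=2x$ on $\cX=\bbR/\bbZ$, and $\phi=-\ln2$. Then Assumption \ref{A3} holds and $\mu_\om$ is Lebesgue measure. Every non-degenerate $u$ has $G=\{0\}$ here. Indeed, if $0\ne t\in G$, the continuous solution of \eqref{Coh} satisfies $\deg q_\om=2\deg q_{\te\om}$. So its degree is zero, and $q=e^{-itr}$ with $r_\om$ continuous. Then $u-r+r\circ T$ is constant in $x$ by connectedness, and $u$ is degenerate.

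\begin{proposition}
In each of the following examples $\sig>0$ and $G=\{0\}$.

\emph{(i)} For $\beta=\frac12$ and $u=\zeta_0\cos2\pi x$, we have $m=0$, $\alpha(n)=O(n^{-1/2})$ and $P(V_n\le\sig^2n/2)=O(n^{-1/2})$, but \eqref{LLTeq} fails. So $o(n^{-1/2})$ cannot be replaced by $O(n^{-1/2})$ in Theorems \ref{LLT} and \ref{Mix}.

\emph{(ii)} For $\beta=1$ and $u=\zeta_0(2+\cos2\pi x)\ge0$, we have $\gam>0$ and $\alpha(n)=O(1/n)$, but $U(\{0\})=\infty$.

\emph{(iii)} For $\beta=\frac12$ and $u=2+\zeta_0+\cos2\pi x\ge1$, and $g\in W$ with $\int g\ne0$, $U_\om(g_a)$ has a.s. no limit as $a\to\infty$. So almost sure convergence can fail in Theorem \ref{Ren}.
\end{proposition}
\begin{proof}
The functions $\cos2\pi2^jx$ are orthogonal. So $V_n=\frac12\sum_{j<n}\zeta_j$ in (i) and (ii), and $V_n=n/2$ in (iii). In all cases $\sig>0$.

In (i) the upper bounds follow from \eqref{Ex} and Chebyshev's inequality. The left side of \eqref{UI2} is at least $\sqrt nP(V_n=0)\ge c$ for large $n$, so Theorem \ref{LLT} rules out \eqref{LLTeq}. In (ii), $\mu(S_n=0)\ge c/n$ by \eqref{Ex}.

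In (iii), $\sum_jP(R_j>j^{2/3})=\infty$. By the Borel--Cantelli lemma there are a.s. infinitely many $j$ with $m(\te^n\om)=2$ for $j\le n\le j+j^{2/3}$. Take $a=M_l$ with $l=j+\lfloor j^{2/3}/2\rfloor$. Along this sequence $U_\om(g_a)\to\frac12\int g$, by \eqref{Window}. But the limit in probability is $\gam^{-1}\int g$, and $\gam>2$.
\end{proof}

\begin{remark}
Non-degeneracy cannot be dropped from Theorem \ref{Ren}. Take a flow which is weakly mixing but not mixing. By Ambrose's theorem \cite{Amb} it is a special flow over an ergodic map $\te$, with an integrable roof $u=u(\om)$ bounded away from zero. Use the doubling map on the fibers. Then $U$ is locally finite. By Lemma \ref{Meas}, a solution of \eqref{Coh} with $\la=1$ depends only on $\om$, so weak mixing gives $G_0=\{0\}$. The conclusion of Theorem \ref{Ren}, for $f$ and $f'$ depending on $\om$, would say that the flow is mixing.
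\end{remark}

\end{document}
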